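# On the classification of primitive ideals in type $D$: a short proof

Claude

*Autonomous unpublished manuscript*

## Introduction

Garfinkle, McGovern and Pietraho [GMP] classified the primitive ideals in type $D_n$ by their generalized $\tau$-invariants and by domino tableaux of special shape, refining the classification of Barbasch and Vogan [BV]. Their proof rests on two combinatorial theorems. The first, a transitivity theorem for the operators, is obtained by a long case analysis. The second, that the generalized $\tau$-invariant determines the special tableau, is obtained by adapting Section 4 of [G3]. We give short proofs of both (Theorems 4.1 and 5.3) and recover Theorems 4.7.1–4.7.3 of [GMP] in Section 6.

We draw a domino tableau as a system of oriented plane curves, so that moving through a cycle reverses one curve. We also work in the full group of signed permutations, so that no parity condition enters the inductions. Transitivity then reduces to the connectedness of a small graph, with one exception, in rank 4, which the $D_4$ operators handle. Separation is proved by using longest increasing subsequences to make two tableaux agree one bead of the abacus at a time.

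We assume standard properties of domino insertion and cycles (1.4, 2.1) and the basic properties of the operators (3.2, 5.1). No result of [GMP], [G3] or [BV] is used.

Several ideas come from earlier work. The curves are the oriented stretched cup diagrams of Brundan and Stroppel [BS], applied to the 2-quotient; related pictures occur in [CL], [vL2] and [NP]. Lemma 2.2 is a pictorial form of Garfinkle's results on cycles and insertion [G2, Sections 2 and 3], and Corollary 2.3(2) corresponds to [GMP, Lemma 4.3.7]. The induction on the last domino is that of [G3]. The use of increasing runs in Section 5 is modelled on the Yamanouchi domino tableaux of [CL].

## Section 1

**1.1. NOTATION.**

(1) Let $W=W_n$ be the group of signed permutations, written as words $w(1)\dots w(n)$. Let $W'=W'_n$ be the subgroup of words with an even number of negative letters, and let $t$ be the sign change of $1$. The simple roots of $W'$ are $\alpha_1'=e_2+e_1$ and $\alpha_k=e_k-e_{k-1}$, $2\le k\le n$. For $w\in W$, let $\tau(w)$ be the set of simple roots that $w$ makes negative. Since $t$ exchanges $\alpha_1'$ and $\alpha_2$ and fixes the other simple roots, $\tau(tw)=\tau(w)$.

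(2) For $l\le n$, each $w\in W$ factors uniquely as $w=xv$ with $v\in W_l$ and $0<x(1)<\dots<x(l)$. We call this the *factorization at level $l$*.

(3) A *tableau* is a standard domino tableau with empty core, and a *shape* is the shape of a tableau. We write $n_v(\mathbf T)$ for the number of vertical dominos of $\mathbf T$.

**1.2. DEFINITION.** Represent a shape $\mu$ by placing a bead at each integer $\mu_k-k$, $k\ge1$. A bead is *even* or *odd* according to its position. Adding a domino moves a bead from some $c-1$ to the vacant position $c+1$. We call $c$ the *content* of the domino. Its squares lie on the diagonals $c$ and $c+1$, and it is vertical exactly when position $c$ is occupied.

The pair $\{2i,2i+1\}$ is *site $i$*. It is *empty*, *single* or *full* according as it holds $0$, $1$ or $2$ beads. The *weight* of $\mu$ is the sequence $\omega=(\omega_i)$ of these numbers. A domino of content $2i-1$ or $2i$ has *residue* $i$; it moves a bead from site $i-1$ to site $i$. The weight of a tableau and the multiset of its residues determine each other. The residues listed in the order of the labels form its *residue word*.

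**1.3. DEFINITION.** Let $\mathbf T$ be a tableau. At level $k$, mark the single sites of the shape filled by the first $k$ dominos. If domino $k$ has residue $i$, draw the following piece between levels $k-1$ and $k$, label it $k$, and join the other marked sites vertically.

| $(\omega_{i-1},\omega_i)$ before | after | piece | domino |
|---|---|---|---|
| $(1,0)$ | $(0,1)$ | shift to the right | horizontal |
| $(2,1)$ | $(1,2)$ | shift to the left | vertical |
| $(2,0)$ | $(1,1)$ | cup | vertical iff its left end is odd |
| $(1,1)$ | $(0,2)$ | cap | vertical iff its left end is odd |

The result is the *tangle* of $\mathbf T$, and it depends only on the residue word. Its components are *loops*, which are closed, and *arcs*, which have both ends on the top level. In particular every shape has an even number of single sites.

Orient the tangle upward at even beads and downward at odd beads. This is consistent, because a shift preserves parity and the ends of a cup or cap have opposite parities. Conversely, every orientation comes from exactly one tableau with the given residue word. We may therefore *reverse* any component of a tableau.

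We recall cycles for the $D$ grid [G1, Section 5]. The squares on even diagonals are *fixed*. Each domino $k$, in position $p_k$, is assigned a second position $p'_k\ne p_k$ with the same fixed square. The cycles are the classes of the equivalence relation generated by $p'_k\cap p_l\neq\varnothing$. Moving through a cycle replaces $p_k$ by $p_k'$ for all $k$ in it and yields a tableau [G1, 1.5.27]. The cycle is closed if the shape is unchanged, and open otherwise.

**1.4. PROPOSITION.** The cycles of $\mathbf T$ are the label sets of the components of its tangle. Moving through a cycle reverses the component. Closed cycles are loops and open cycles are arcs.

*Proof.* The $m$th domino of residue $i$ covers the $m$th square of diagonal $2i$. So two tableaux have the same labels on their fixed squares exactly when they have the same residue word. Given that word, the table shows that the position of domino $k$ is determined by the orientation of its component, and it changes when the component is reversed.

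Hence moving through a cycle reverses some components, the cycle is their union, and $p_k'$ is the position of $k$ after its component is reversed. If $p_k'$ meets $p_l$, then reversing the component of $k$ alone must move $l$, so $l$ lies on that component. Thus each cycle is one component. Reversing it preserves the shape exactly when it has no ends. ∎

**1.5. DEFINITION.** A shape $\mu$ is *special* if, for every $k$, the parts $\mu_{2k-1},\mu_{2k}$ are either both odd, or equal and even. Reading the beads from the right shows that this says the single beads run odd, even, odd, even, … from left to right. There is thus one special shape of each weight.

Let $[\mathbf T]$ be the class of $\mathbf T$ under reversal of arcs. Arcs do not cross, so each encloses an even number of single sites. Hence $[\mathbf T]$ contains exactly one tableau of special shape, denoted $\mathbf S(\mathbf T)$. Let $\mathcal T_D^S(n)$ be the set of tableaux of special shape with $n$ dominos.

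Call $i$ a *rise* of $\omega$ if $\omega_{i-1}\le1\le\omega_i$. The last residue of a tableau is a rise of its weight. Conversely:

> $(*)$ If $i$ is a rise of a special shape, then some domino of residue $i$ can be removed so as to leave a special shape.

Indeed, undoing a shift or a cup preserves the alternation. In undoing a cap we may choose which of the two beads moves back, and one choice preserves it.

## Section 2

**2.1. NOTATION.** Let $P(w)$ and $Q(w)$ be the insertion and recording tableaux of $w$ under domino insertion. In the notation of [GMP], $Q(w)=\mathbf L(\delta(w))$. We use the following facts; see [G1], [vL1] and [La] for (1)–(3).

(1) The map $w\mapsto(P(w),Q(w))$ is a bijection from $W$ onto the pairs of tableaux of equal shape with $n$ dominos. We have $P(w^{-1})=Q(w)$, and negating all letters of $w$ transposes both tableaux.

(2) The number of negative letters of $w$ is $\frac12\big(n_v(P(w))+n_v(Q(w))\big)$.

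(3) The *growth diagram* of $w$ has at $(a,b)$, $0\le a,b\le n$, the shape obtained by inserting those of $w(1),\dots,w(a)$ that have absolute value at most $b$. Let $\kappa,\mu,\nu,\rho$ be the shapes at $(a-1,b-1)$, $(a-1,b)$, $(a,b-1)$, $(a,b)$.

- If $w(a)=b$ (resp. $-b$), then $\kappa=\mu=\nu$, and $\rho$ adds a domino to the first row (resp. column).
- Otherwise, if $\kappa$ equals one of $\mu,\nu$, then $\rho$ equals the other.
- If $\kappa,\mu,\nu$ are distinct, then $\rho$ results from performing both bead moves.
- If $\mu=\nu\neq\kappa$ and $\mu/\kappa$ is horizontal (resp. vertical), then $\rho$ adds a domino to the next row (resp. column).

(4) ([G2, 2.1.18 and 2.1.19].) Let $c_k$ be the content of domino $k$ in $Q(w)$. Then $\alpha_k\in\tau(w)$ if and only if $c_{k-1}>c_k$. A Knuth relation applied to three consecutive letters of $w$ fixes $P(w)$ and changes only the corresponding three dominos of $Q(w)$. Their contents are distinct and not monotone. If they are consecutive integers, the change is
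$$(c-1,c+1,c)\leftrightarrow(c,c-1,c+1)\quad\text{or}\quad(c+1,c-1,c)\leftrightarrow(c,c+1,c-1).$$
Otherwise the largest and the smallest content are interchanged.

Placing the mirror image of the tangle of $P(w)$ on top of that of $Q(w)$ gives a family $D(w)$ of disjoint *circles*, oriented by parity as before. Let $G_l(w)$ be the part of $D(w)$ above level $l$ of $Q(w)$. If $w=xv$ at level $l$, the part below is the tangle of $Q(v)$.

**2.2. LEMMA.** Let $w=xv$ at level $l$. The arcs of $G_l(w)$ join the same pairs of sites as the arcs of $P(v)$. If $v'\in W_l$ and $P(v')$ is obtained from $P(v)$ by reversing some arcs, then $G_l(xv')$ is obtained from $G_l(w)$ by reversing the corresponding arcs.

*Proof.* Consider lattice paths in the growth diagram from $(l,n)$ to $(n,0)$. The shapes along such a path give an oriented tangle, the removal of a domino being drawn as a mirror image. The path through $(l,0)$ gives the mirror image of $P(v)$, and the path through $(n,n)$ gives $G_l(w)$. We pass from one to the other by steps which replace $\mu,\kappa,\nu$ by $\mu,\rho,\nu$.

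It suffices to show two things for each step. The old and new two-step tangles must join the same boundary points. Reversing some non-closed strands of the old one must change the new one only by the same reversals. This is clear for the second rule in 2.1(3). There remain three cases.

*Case A.* The dominos $\mu/\kappa$ and $\nu/\kappa$ have different residues. Then $\rho$ performs both moves, whatever the orientation. If the residues differ by at least 2, the two pieces involve disjoint sites. If they are $i$ and $i+1$, then sites $i-1,i,i+1$ carry exactly two boundary points, and both tangles join these points by a single strand.

*Case B.* Both dominos are cups of residue $i$. Whether or not they coincide, $\rho$ has site $i-1$ empty and site $i$ full. Both tangles consist of a cap followed by a cup.

*Case C.* In all other cases $\mu=\nu$. The old tangle is isotopic to vertical strands, together with a small circle if $\mu/\kappa$ is a cap. Whether the new domino is horizontal or vertical is decided by the sign of $w(a)$, the direction of the shift, or the orientation of that circle. It is therefore independent of the orientation of the strands.

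Suppose it is horizontal. If $\mu/\kappa$ is a domino of residue $i$, then site $i-1$ of $\mu$ is empty; if $w(a)=b$, put $i=\infty$. The rule moves the highest bead of the last nonempty site before $i-1$ into the next site, which is empty. This is either a shift, or a cup whose orientation is fixed in advance. So the new tangle again consists of vertical strands and possibly a small circle, and that circle is unaffected by reversing strands. The vertical case follows by transposition, which reflects the sites and exchanges beads with vacancies. ∎

**2.3. COROLLARY.**

(1) If $v,v'\in W_l$ and $[P(v')]=[P(v)]$, then $[P(xv')]=[P(xv)]$. In passing from $Q(xv)$ to $Q(xv')$, the dominos above level $l$ keep their residues, and the loops lying above level $l$ keep their orientations.

(2) $D(wt)$ is obtained from $D(w)$ by reversing the circle through domino 1 of $Q(w)$. In particular $[P(wt)]=[P(w)]$ and, by symmetry, $[Q(tw)]=[Q(w)]$.

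*Proof.* The loops in question, and the loops of $P(xv)$, are closed components of $G_l(xv)$. This gives (1). For (2), take $l=1$. ∎

**2.4. LEMMA.** If $D(w')$ is obtained from $D(w)$ by reversing one circle, then exactly one of $w,w'$ lies in $W'$.

*Proof.* A cup or cap represents a vertical domino exactly when it is traversed counterclockwise. On a simple closed curve the numbers of counterclockwise and clockwise half-turns differ by 2. Dominos represented by shifts keep their direction under reversal. So $n_v(P)+n_v(Q)$ changes by 2, and 2.1(2) applies. ∎

## Section 3

We recall the operators, acting on the right. We regard each as set-valued, with empty value outside its domain.

**3.1. DEFINITION.** Let $\alpha,\beta$ be adjacent simple roots, with $\alpha\notin\tau(w)$ and $\beta\in\tau(w)$. The *Knuth operator* $T_{\alpha\beta}$ sends $w$ to the unique element of $\{ws_\alpha,ws_\beta\}$ whose $\tau$-invariant contains $\alpha$ and not $\beta$. For $\{\alpha,\beta\}=\{\alpha_k,\alpha_{k+1}\}$ this is the Knuth relation on the letters in positions $k-1,k,k+1$.

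Now let $n\geq4$ and $\{\beta,\gamma,\delta\}=\{\alpha_1',\alpha_2,\alpha_4\}$, and put $\tau_4(w)=\tau(w)\cap\{\alpha_1',\alpha_2,\alpha_3,\alpha_4\}$.

- $w$ has *type* $\mathcal B_\beta$ if $\tau_4(w)=\{\gamma,\delta\}$ and $T_{\alpha_3\gamma}w\ne T_{\alpha_3\delta}w$.
- $w$ has *type* $\mathcal C$ if $\tau_4(w)=\{\beta,\gamma,\delta\}$ and $T_{\alpha_3\beta}w=T_{\alpha_3\gamma}w=T_{\alpha_3\delta}w$.
- $w$ has *type* $\mathcal A_\beta$ (resp. $\mathcal D$) if $-w$ has type $\mathcal B_\beta$ (resp. $\mathcal C$).

**3.2. DEFINITION.** By [GV] (see also [GJ]), the elements of $W_4'$ having one of these eight types form a union of right cells. Each of these cells contains either one element of each type $\mathcal A_\beta,\mathcal B_\beta$ and two of each type $\mathcal C,\mathcal D$, or two of each of the former and one of each of the latter.

Let $\{X,Y\}$ be $\{\mathcal B_\beta,\mathcal C\}$ or $\{\mathcal A_\beta,\mathcal D\}$. For $u\in W_4'$ of type $X$, let $T_{YX}(u)$ be the set of elements of type $Y$ in the right cell of $u$. If $y\in W$ is positive on $\alpha_1',\alpha_2,\alpha_3,\alpha_4$, put $T_{YX}(yu)=yT_{YX}(u)$. These are the operators $T_{\beta C},T_{C\beta},T_{\beta D},T_{D\beta}$ of [GMP, Definition 4.4.3].

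An *operator* is a Knuth operator or one of the $T_{YX}$. A *move* replaces $w$ by $wt$ or by an element of $T(w)$ for some operator $T$. Moves are reversible. Operators commute with left multiplication by $t$, and those of $W_l$ satisfy $T(xv)=xT(v)$ at level $l$. Finally $T(wt)=\bar T(w)t$, where $\bar T$ is obtained from $T$ by exchanging $\alpha_1'$ and $\alpha_2$.

By 2.1(4) and 2.3(2), $\tau(w)$ contains neither of $\alpha_1',\alpha_2$ if the residue word of $Q(w)$ begins $0,1$, and both if it begins $0,-1$. If it begins $0,0$, then $\tau(w)$ contains only $\alpha_1'$ or only $\alpha_2$, according as the first two dominos are vertical or horizontal. Two consecutive dominos of equal residue form a loop, so $\tau(w)$ depends only on $[Q(w)]$.

Let $\omega_*=(\dots,2,1,1,1,1,0,\dots)$ be the weight with residues $0,0,1,-1$. It has eight classes of tableaux, listed in the following table. Their $\tau$-invariants are distinct.

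| residue word | $\tau$ | type |
|---|---|---|
| $0,0,-1,1$ | $\{\alpha_1',\alpha_3\}$ or $\{\alpha_2,\alpha_3\}$ | $\mathcal A_{\alpha_1'}$ or $\mathcal A_{\alpha_2}$ |
| $0,1,0,-1$ | $\{\alpha_3,\alpha_4\}$ | $\mathcal A_{\alpha_4}$ |
| $0,0,1,-1$ | $\{\alpha_2,\alpha_4\}$ or $\{\alpha_1',\alpha_4\}$ | $\mathcal B_{\alpha_1'}$ or $\mathcal B_{\alpha_2}$ |
| $0,-1,0,1$ | $\{\alpha_1',\alpha_2\}$ | $\mathcal B_{\alpha_4}$ |
| $0,-1,1,0$ | $\{\alpha_1',\alpha_2,\alpha_4\}$ | $\mathcal C$ |
| $0,1,-1,0$ | $\{\alpha_3\}$ | $\mathcal D$ |

The two arcs are nested in the last two rows and side by side in the others.

**3.3. LEMMA.**

(1) An element $w$ has a given type if and only if the first four dominos of $Q(w)$ are as in the table.

(2) If $v\in W_4$ has type $X$, then $T_{YX}(v)$ is the set of $v'\in vW_4'$ of type $Y$ with $[P(v')]=[P(v)]$.

*Proof.* (1) Suppose $\gamma,\delta\in\tau(w)$ and $\alpha_3\notin\tau(w)$. Since $\delta\in\tau(ws_\gamma)$, we have
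$$T_{\alpha_3\gamma}w=T_{\alpha_3\delta}w\iff\delta\notin\tau(T_{\alpha_3\gamma}w).\tag{3.a}$$
If $w$ has type $\mathcal B_\beta$, then $w$ is positive on $\beta$ and $\beta+\alpha_3$. With (3.a), this shows that $T_{\alpha_3\gamma}w$ has $\tau_4=\{\alpha_3,\delta\}$ and type $\mathcal A_\delta$. Applying the same to $-w$, we see that $T_{\alpha_3\gamma}$ maps type $\mathcal B_\beta$ bijectively onto type $\mathcal A_\delta$.

Now suppose $\alpha_1',\alpha_2\in\tau(w)$ and $\alpha_3\notin\tau(w)$. The residue word begins $0,-1,0$ or $0,-1,1$. By 2.1(4), $T_{\alpha_3\alpha_2}$ turns these into $0,0,-1$ (with the first two dominos vertical) and $0,1,-1$ respectively. By (3.a), $T_{\alpha_3\alpha_1'}w=T_{\alpha_3\alpha_2}w$ in the second case only.

In the first case, $\alpha_4\notin\tau(w)$ means that the fourth residue is $1$. This settles $\mathcal B_{\alpha_4}$, and hence $\mathcal A_{\alpha_1'}$. In the second case, $\alpha_4\in\tau(w)$ means that the fourth residue is $0$ or $-2$. Then $T_{\alpha_3\alpha_4}$ gives $0,1,-1,0$ or $0,-1,-2,1$, and (3.a) shows that type $\mathcal C$ occurs exactly for the former. The other types follow from $w\mapsto wt$ and from $w\mapsto-w$, which negates residues.

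(2) By 2.3(2) we may assume $v\in W_4'$. For $v'$ in the right cell of $v$, the tableau $P(v')=Q(v'^{-1})$ has weight $\omega_*$ by (1). Also $\tau(v'^{-1})=\tau(v^{-1})$ by [KL, Proposition 2.4]. The table now gives $[P(v')]=[P(v)]$. So the cell lies in the set $K=\{v'\in W_4':[P(v')]=[P(v)]\}$.

The elements of $W_4$ with given $[P]$ and given type correspond to the orientations of the circles crossing level 4. There are two such circles if the arcs of $P$ and $Q$ join the same pairs, and one otherwise. By Lemma 2.4, half of these elements lie in $W_4'$. Exactly one of $X,Y$ has nested arcs, so $K$ has three elements of type $X$ or $Y$. So does the cell, and (2) follows. ∎

**3.4. COROLLARY.** Moves preserve $[P(w)]$.

*Proof.* Use 2.1(4), Corollary 2.3 and Lemma 3.3(2). The Knuth operators involving $\alpha_1'$ are conjugates by $t$ of those involving $\alpha_2$. ∎

## Section 4

**4.1. THEOREM.** If $[P(w)]=[P(w')]$, then $w$ and $w'$ are joined by a sequence of moves. If also $w'\in wW'$, they are joined by operators alone.

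*Proof.* The second statement follows from the first, since $T(wt)=\bar T(w)t$ lets us collect the factors $t$ at the end.

We prove the first by induction on $n$. For $n=1$ the move $t$ suffices, so let $n\ge2$. Fix a special tableau $P_0$ of weight $\omega$, and consider the elements $w$ with $P(w)\in[P_0]$. Sort them by the last residue $i$ of $Q(w)$, which is a rise of $\omega$. Put $w$ in $V_i^*$ if sites $i-1$ and $i$ are joined by an arc of $P(w)$ oriented oppositely to $P_0$. Otherwise put it in $V_i$.

*Step 1. Each $V_i$ and each $V_i^*$ is connected by moves.*

Let $w,w'$ lie in one of these sets. The diagrams $G_{n-1}(w)$ and $G_{n-1}(w')$ agree apart from orientation. Their closed components are the loops of $P_0$, together with one more circle if an arc of $P_0$ joins $i-1$ to $i$. These have the same orientations in both diagrams, so the diagrams differ by reversing arcs.

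Write $w=xv$ at level $n-1$. Reverse the corresponding arcs of $P(v)$, and pair the result with the first $n-1$ dominos of $Q(w')$. This defines $v'\in W_{n-1}$, and $w'=xv'$ by Lemma 2.2. By induction, $v$ and $v'$ are joined by moves, hence so are $w$ and $w'$.

Call two distinct rises $i,j$ *compatible* unless $|i-j|=1$ and the three sites they involve are all single.

*Step 2. If $i,j$ are compatible, then a Knuth operator joins $V_i$ to $V_j$, and also $V_i^*$ to $V_j$ if $V_i^*\neq\varnothing$.*

Let $P$ be $P_0$ in the first case, and $P_0$ with the arc at $i$ reversed in the second. We shall find removable dominos of residues $i$ and $j$ in the shape of $P$, with contents $c<c'$, such that after both are removed there is a removable domino whose content $e$ satisfies
$$c<e<c'\quad\text{or}\quad e\in\{c+2,\ c'-2\}.$$
This suffices. Indeed $c'-c\ne2$, and 2.1(4) relates tableaux of this shape whose last three contents are

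- $(e,c,c')$ and $(e,c',c)$, if $c'\ge c+3$;
- $(e,c',c)$ and $(c,e,c')$, if $c'=c+1$ and $e=c'-2$;
- $(e,c,c')$ and $(c',e,c)$, if $c'=c+1$ and $e=c+2$.

We then pair these tableaux with $P$.

Suppose $|i-j|\ge2$, and let $a<b$ be $i,j$ in order. By $(*)$ we can remove dominos of residues $i$ and $j$ so as to leave a special shape; a reversed arc at $i$ loses its ends in the first removal. In the resulting shape, site $a$ is not full and site $b-1$ is not empty. The first nonempty site after $a$ is therefore a rise strictly between $a$ and $b$, and $(*)$ provides $e$.

Suppose $|i-j|=1$. The middle site is single, and either the left site is empty or the right site is full. Dominos of both residues are removable, because two adjacent single beads among these sites have opposite parities. Remove both. If the left site was empty, the bead that came from the right site can move back once more, so $e=c'-2$ will do. If the right site was full, the bead remaining there can move back, so $e=c+2$ will do.

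*Step 3. If $\omega\ne\omega_*$, the graph of compatible rises is connected.*

Let $s,s+1$ be incompatible rises, so that sites $s-1,s,s+1$ are single. A rise outside $\{s-1,\dots,s+2\}$ is compatible with both, so suppose there is none. If $s-1$ and $s+2$ are both rises, use the path $s,\ s+2,\ s-1,\ s+1$. If neither is a rise, then $\omega$ has exactly three single sites, which is impossible. If only $s-1$ is a rise, the path $s,\ s-1,\ s+1$ works unless site $s-2$ is single, and then $\omega=\omega_*$. The case where only $s+2$ is a rise is symmetric.

We can now finish. If $V_i^*\ne\varnothing$, then $i$ is not the only rise, since otherwise $\omega=(\dots,2,1,1,0,\dots)$ and $n=1$. So Steps 1–3 prove the theorem when $\omega\ne\omega_*$.

When $\omega=\omega_*$, the rises are $-1,0,1$. Steps 1 and 2 connect all elements with last residue $\pm1$. By Lemma 3.3(1), an element with last residue $0$ has type $\mathcal C$ or $\mathcal D$. An operator $T_{YX}$ carries it to an element of type $\mathcal B_\beta$ or $\mathcal A_\beta$, whose last residue is $\pm1$. ∎

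## Section 5

**5.1. NOTATION.** Let $\mathfrak g$ be of type $D_n$, and let $\lambda$ be integral, regular and antidominant. For $w\in W'$, let $I(w)=I_\lambda(w)$ be the annihilator of the simple module of highest weight $w\lambda-\rho$, where $\rho$ is now half the sum of the positive roots. The *left operators* are $T^L(w)=T(w^{-1})^{-1}$. We use three facts, from [D], [J] and [V] for the $\tau$-invariant and the Knuth operators, and from [GV] for the $T_{YX}$.

(1) Every ideal in $\operatorname{Prim}_\lambda U(\mathfrak g)$ has the form $I(w)$, and its $\tau$-invariant is $\tau(w)$.

(2) If $y\in T^L(w)$, then $I(y)=I(w)$.

(3) The set $T(I(w)):=\{I(y):y\in T(w)\}$ depends only on $I(w)$.

Putting $I(tw)=I(w)$ extends these facts to all of $W$.

**5.2. DEFINITION.** A symmetric relation $\sim$ on $W$ is *stable* if $w\sim w'$ implies that $\tau(w)=\tau(w')$ and that, for every operator $T$ and every $y\in T(w)$, there is $y'\in T(w')$ with $y\sim y'$. The union $\approx$ of all stable relations is a stable equivalence relation. Since $W$ is finite, it is the intersection of the usual equivalences to finite order. We say that $w$ and $w'$ have the same *generalized $\tau$-invariant* if $w\approx w'$.

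We define $\approx$ on primitive ideals in the same way. By 5.1, $I(w)\approx I(w')$ if and only if $w\approx w'$.

By (3.a), the type of $w$ is determined by the $\tau$-invariants of $w$ and its images under Knuth operators. So it makes no difference if the condition on $T$ is imposed only when both elements lie in its domain.

The relation $\approx$ is preserved by right multiplication by $t$. Hence, if $w\approx w'$, any sequence of moves starting at $w$ can be *followed* by a sequence of the same kinds of moves starting at $w'$, with the results again related by $\approx$. Also, if $xv\approx x'v'$ at level $l$, then $v\approx v'$ in $W_l$.

Theorem 4.1, applied to inverses, and 5.1 give
$$[Q(w)]=[Q(w')]\ \Longrightarrow\ I(w)=I(w')\ \Longrightarrow\ w\approx w'.\tag{5.a}$$

**5.3. THEOREM.** If $w\approx w'$, then $[Q(w)]=[Q(w')]$.

*Proof.* We use induction on $n$. There is one class for $n=1$, and $\tau$ separates the four classes for $n=2$. Let $n\ge3$. By induction, whenever two elements are related by $\approx$, the first $n-1$ dominos of their recording tableaux lie in the same class.

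*Step 1. The weights $\omega,\omega'$ of $Q(w),Q(w')$ are equal.*

Call the weight obtained by undoing a rise a *predecessor*. By $(*)$ and Theorem 4.1, moves carry $w$ to an element whose last residue is any prescribed rise of $\omega$. Following these moves from $w'$, which preserves $\omega'$, we see that every predecessor of $\omega$ is a predecessor of $\omega'$, and conversely.

Suppose $\omega\neq\omega'$. Two distinct multisets of residues have at most one common predecessor. So $\omega$ has a single rise $i$, $\omega'$ has a single rise $j$, and they have a common predecessor $\eta$. We may assume $i<j$. Note that $\eta_{i-1},\eta_{j-1}\ge1$ and $\eta_i,\eta_j\le1$.

Since $\omega'$ has no rise before $j$, the sites of $\eta$ before $i-1$ are full. Since $\omega$ has no rise after $i$, the sites after $j$ are empty. If $j=i+1$, then $\eta_i=1$, and as the number of single sites is even, $\eta=(\dots,2,1,1,0,\dots)$.

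If $j\ge i+2$, the absence of other rises gives $\omega_k=2$ for $i\le k\le j-2$ and $\omega'_k=0$ for $i+1\le k\le j-1$. For $j\ge i+3$ these conflict at $k=i+1$, where both weights agree with $\eta$. So $j=i+2$ and $\eta_i=\eta_{i+1}=1$. Then $\eta_{i-1}=2$, since $i$ is not a rise of $\omega'$, and $\eta_j=0$, since $j$ is not a rise of $\omega$. Again $\eta=(\dots,2,1,1,0,\dots)$. In both cases $n=2$, a contradiction.

Step 1 and the induction hypothesis yield the following.

> $(**)$ If $y\approx y'$ and $Q(y),Q(y')$ are special and distinct, then domino $n$ lies on a loop, and the two tableaux differ by reversing that loop.

*Step 2. No such pair exists.*

Fix a special shape $\mu$ with $n$ dominos, and number its beads $1,2,\dots$ from the right. Beads of equal parity never pass each other as dominos are added, so each bead has a definite initial position in the empty shape. Let $\mu^{(r)}$ be the shape in which beads $1,\dots,r$ are in their final positions and all others are in their initial positions.

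An *$r$-pair* is a pair $y\approx y'$ such that $Q(y)$ and $Q(y')$ are distinct, have shape $\mu$, and have a common initial segment of dominos filling $\mu^{(r)}$. By (5.a) and Step 1, a counterexample to the theorem gives a $0$-pair for some $\mu$. For large $r$ we have $\mu^{(r)}=\mu$, and there is no $r$-pair. It therefore suffices to construct an $(r+1)$-pair from an $r$-pair.

Let $(y,y')$ be an $r$-pair, and let $\mu^{(r)}$ have $l$ dominos. Applying the same Knuth operator, in positions greater than $l$, to both elements gives another $r$-pair, because the rule in 2.1(4) is injective and preserves shapes. Among the pairs obtainable by such steps, choose one for which $p$ is largest, where
$$y(l+1)<y(l+2)<\dots<y(p).$$
Since $y\approx y'$, the same $p$ is maximal for $y'$.

*We claim that bead $r+1$ does not move after level $p$ in $Q(y)$.* Suppose its last move is domino $q>p$. In any Knuth rearrangement of the word $z=y(l+1)\dots y(q-1)$, dominos $l+1,\dots,q-1$ fill the same skew shape. They move beads only to positions left of the final position of bead $r+1$, so their contents are less than that of domino $q$. By 2.1(4), every Knuth rearrangement of $z$ ends in a letter less than $y(q)$.

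In particular this holds for the row reading word of the ordinary Robinson–Schensted tableau of $z$. So insertion appends $y(q)$ to the first row of that tableau. By Schensted's theorem, this row already had length at least $p-l$. Choosing a recording tableau whose first row is $1,2,3,\dots$, we obtain a Knuth rearrangement of $z\,y(q)$ that begins with an increasing run of length greater than $p-l$. This contradicts the choice of $p$ and proves the claim. The claim holds for $Q(y')$ as well.

*Next, $Q(y)$ and $Q(y')$ agree up to level $p$.* Dominos $l+1,\dots,p$ have increasing contents. At level $l$, the beads of each parity numbered above $r$ are still packed in their initial positions. Only the highest of them can move in an increasing run, since the first move of the next would have a smaller content than the first move of the highest. The run thus consists of all the moves of bead $r+1$, together with as many moves of the highest such bead of the other parity as bring the total to $p-l$. It is determined by $\mu$, $r$ and $p$, and so is the same in both tableaux.

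By $(**)$, the loop $\ell$ in which they differ lies above level $p$. At level $p$, beads $1,\dots,r+1$ are in their final positions. Hence the shape at that level is also the shape of a tableau $\mathbf X$ with an initial segment filling $\mu^{(r+1)}$.

Write $y=xv$ at level $p$. By Theorem 4.1, moves of $W_p$ carry $v$ to the element $v_1$ with tableaux $(P(v),\mathbf X)$. By Lemma 2.2, for $y_1=xv_1$ the tableau $Q(y_1)$ is $Q(y)$ with its first $p$ dominos replaced by $\mathbf X$.

Follow these moves from $y'$ to get $y_1'\approx y_1$. By Corollaries 3.4 and 2.3(1), $Q(y_1')$ still contains $\ell$, oriented as in $Q(y')$. By (5.a) we may replace $y_1'$ by an element whose recording tableau is $\mathbf S(Q(y_1'))$. Then $Q(y_1)\ne Q(y_1')$, and by $(**)$ they differ only in $\ell$. So $(y_1,y_1')$ is an $(r+1)$-pair. ∎

## Section 6

Combining (5.a), Theorem 5.3, Theorem 4.1 and Corollary 3.4, we obtain the following.

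**6.1. THEOREM.** For $w,w'\in W'$ the following are equivalent:

1. $\mathbf S(Q(w))=\mathbf S(Q(w'))$;
2. $w$ and $w'$ are joined by left operators;
3. $I_\lambda(w)=I_\lambda(w')$;
4. $w\approx w'$.

**6.2. THEOREM.** Let $\mathfrak g$ be semisimple and $\lambda$ regular and antidominant. Suppose that every simple factor of the integral root system $\Delta_\lambda$ has type $D$. Then two ideals in $\operatorname{Prim}_\lambda U(\mathfrak g)$ with the same generalized $\tau$-invariant are equal.

*Proof.* The facts in 5.1 hold with the integral Weyl group in place of $W'$, and each operator acts on one simple factor. If $I_\lambda(w)\approx I_\lambda(w')$, then the components of $w$ and $w'$ in each factor are related by $\approx$. By Theorem 6.1, $w$ and $w'$ are joined by left operators, so the ideals are equal. ∎

It remains to describe the operators on special tableaux. The $\tau$-invariant and the type of a tableau are read off as in Section 3.

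**6.3. DEFINITION.** Let $\mathbf T\in\mathcal T_D^S(n)$ lie in the domain of the operator concerned.

(1) The Knuth operators not involving $\alpha_1'$ act by the rule in 2.1(4). For those involving $\alpha_1'$, reverse the cycle through 1, apply the corresponding rule for $\alpha_2$, reverse the cycle through 1 again, and apply $\mathbf S$.

(2) $T_{YX}(\mathbf T)$ is the set of $\mathbf T'\in\mathcal T_D^S(n)$ such that

- (i) $\mathbf T'$ has type $Y$, and dominos $5,\dots,n$ have the same residues as in $\mathbf T$;
- (ii) the closed cycles avoiding $1,2,3,4$ are oriented as in $\mathbf T$;
- (iii) if no open cycle of $\mathbf T$ meets $\{1,2,3,4\}$, then $n_v(\mathbf T')\equiv n_v(\mathbf T)\pmod 4$.

**6.4. PROPOSITION.** For every operator $T$ and every $w\in W$,
$$T(\mathbf S(Q(w)))=\{\mathbf S(Q(y)):y\in T(w)\}.$$

*Proof.* By (5.a), Theorem 5.3 and 5.1(3), the right side depends only on $[Q(w)]$. For Knuth operators the statement now follows from 2.1(4) and 2.3(2).

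For $T_{YX}$, we may assume that $Q(w)=\mathbf T$ is special. Write $w=xv$ at level 4, and let $v'$ run over the elements of $W_4$ of type $Y$ with $[P(v')]=[P(v)]$. By Lemma 2.2, $D(xv')$ runs over all orientations of the circles crossing level 4 of the recording tableau, while the other circles stay fixed. So the tableaux $\mathbf S(Q(xv'))$ are exactly those satisfying (i) and (ii). By Lemma 3.3(2), it remains to impose the condition $xv'\in wW'$.

If an arc of $\mathbf T$ crosses level 4, then so does an arc of $Q(xv')$. Reversing the circle containing that arc changes the coset of $xv'$, by Lemma 2.4, but not $[Q(xv')]$. In this case the condition excludes no class.

Otherwise the arcs of $G_4(w)$ lie within $\mathbf T$. Then $P(xv')=P(w)$ and $Q(xv')$ is special. By 2.1(2), the condition is (iii). ∎

**REMARK.** The operators on pairs of tableaux in [GMP] also commute with insertion, so they induce on $\mathcal T_D^S(n)$ the operators of Definition 6.3. The abbreviated recipe printed before [GMP, Theorem 4.7.3] does not record condition (iii); we read it as shorthand for Definition 4.4.10 of that paper.

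**6.5. THEOREM.** Let $\mathfrak g$ be of type $D_n$, and let $\lambda$ be integral, regular and antidominant. Then
$$cl:\operatorname{Prim}_\lambda U(\mathfrak g)\longrightarrow\mathcal T_D^S(n),\qquad I_\lambda(w)\longmapsto\mathbf S(Q(w)),$$
is a well-defined bijection. It preserves $\tau$-invariants and commutes with all the operators $T_{\alpha\beta}$ and $T_{YX}$, and it is the only map between these sets that does so.

*Proof.* The map is well defined and injective by 5.1(1) and Theorem 6.1. Every special tableau is $Q(w)$ for some $w\in W$. One of $w,tw$ lies in $W'$, and $[Q(tw)]=[Q(w)]$, so $cl$ is surjective. It preserves $\tau$-invariants by Section 3 and commutes with the operators by Proposition 6.4.

Let $f$ be another map with these two properties. Then $g=cl^{-1}\circ f$ preserves $\tau$-invariants and commutes with the operators on primitive ideals. The pairs $(I,g(I))$ and $(g(I),I)$ therefore form a stable relation, so $I\approx g(I)$ for all $I$. By Theorem 6.1, $g$ is the identity. ∎
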